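\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}[1]{[\![#1]\!]}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Time-uniform bounds and large time behavior in a doubly degenerate colony model with unlimited nutrient supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for
\[
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\qquad &x\in\R^n,\ t>0,\\
v_t=\Delta v-uv, &x\in\R^n,\ t>0,
\end{cases}
\]
where $n\ge1$, $\chi\ge0$ and $\ell>0$. The data are bounded but need not decay, so the total amount of nutrient may be infinite. We construct a global weak solution that is bounded uniformly in space and time, for data of any size if $1\le\alpha<2$, and for small $\chi\|v_0\|_{L^\infty}$ if $\alpha=2$. This includes the model of Kawasaki et al.\ ($\chi=0$) in every dimension. The nutrient is exhausted on every compact set, and $u$ converges to a nontrivial final state. The degeneracy in $v$ cannot be strengthened: if the diffusivity $uv$ is replaced by $uv^\beta$ with any $\beta>1$, then for $n\ge2$ there are unbounded solutions even without taxis. The proof combines a monotone weighted mass, a space-time inequality of Hardy type, and a De Giorgi iteration.
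\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} Degenerate diffusion; Nutrient taxis; Cauchy problem; Uniform bounds\\
\textbf{\textit{Mathematics Subject Classification:}} 35B45, 35B40, 35K57, 35K65, 92C17}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{1}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\qquad &x\in\R^n,\ t>0,\\[1mm]
v_t=\Delta v-uv, &x\in\R^n,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &x\in\R^n,
\end{cases}
\end{equation}
with $n\ge1$, $1\le\alpha\le2$, $\chi\ge0$ and $\ell>0$.

Here $u$ is the density of a bacterial colony and $v$ is the concentration of its nutrient. For $\chi=0$, this is the model of Kawasaki et al.\ \cite{K} for branching colonies of \emph{Bacillus subtilis}. The taxis term with $\alpha=2$ was added by Leyva, M\'alaga and Plaza \cite{LMP}. The basic scenario is a small inoculum spreading over a large, uniformly prepared plate, which corresponds to compactly supported $u_0$ and constant $v_0$. The wavefronts constructed in \cite{MS} also advance into an infinite reservoir of nutrient.

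Almost all of the existence theory concerns bounded domains with no-flux conditions. Winkler treated $n=1$ with $\alpha=2$ in \cite{W1}, and $\chi=0$ in any dimension in \cite{W2}. In planar domains, bounded solutions were obtained for $\alpha<2$ in \cite{W4} and for $\alpha=2$ in \cite{ZL}. In three dimensions, global existence for $\alpha<2$ is shown in \cite{TY}. Le proved boundedness for $n\in\{3,4,5\}$ and $\alpha<\frac52-\frac n4$ in \cite{Le1}, and for $n=3$, $\alpha=2$ and $\ln u_0\in L^1$ in \cite{Le2}. This theory starts from the inequality
\begin{equation}\label{finite}
\int_0^\infty\!\!\int uv\le\int v_0,
\end{equation}
which says nothing when the supply is infinite. The only existence result for \eqref{1} on an unbounded domain that we know is due to Herrero-Herv\'as \cite{HH}. It covers $n=1$ and $\alpha=2$ for integrable $u_0$ and $v_0$, and its bounds depend on time.

Whether an infinite supply can drive the density to infinity is a delicate question even for linear diffusion, where it arises for the thermo-diffusive system of combustion theory. Collet and Xin \cite{CX} obtained a bound of order $\ln\ln t$ on $\R^n$. A time-uniform bound was proved much later by La, Roquejoffre and Ryzhik \cite{LRR}; see \cite{Wa} for an extension. The proof in \cite{LRR} uses singular integrals and comparison of heat kernels, and so depends on the diffusivities being constant. For porous medium diffusion with consumption and non-integrable data, bounds are known in the presence of logistic damping \cite{HSZ}.

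This leaves the following question open. \emph{Does \eqref{1} have a solution that stays bounded for all time when the nutrient supply is unlimited?} To state our answer, we assume that
\begin{equation}\label{ini}
\begin{cases}
u_0\in W^{1,\infty}(\R^n)\text{ is nonnegative and }u_0\not\equiv0,\\
v_0\in W^{1,\infty}(\R^n)\text{ is positive and }\nabla\ln v_0\in L^\infty(\R^n),
\end{cases}
\end{equation}
and we fix a number
\begin{equation}\label{Lam}
\Lambda\ge\max\big\{e,\ \chi,\ \ell,\ \ell^{-1},\ \|u_0\|_{L^\infty},\ \|v_0\|_{L^\infty},\ \|\nabla\ln v_0\|_{L^\infty}\big\}.
\end{equation}

\begin{theorem}\label{thm1}
For each $n\ge1$ there is $c_*=c_*(n)>0$ with the following property. Let $\chi\ge0$ and $\ell>0$, assume \eqref{ini} and \eqref{Lam}, and suppose that either
\begin{itemize}
\item[(i)] $1\le\alpha<2$, or
\item[(ii)] $\alpha=2$ and $\chi\|v_0\|_{L^\infty(\R^n)}\le c_*(\ln\Lambda)^{-6}$.
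\end{itemize}
Then \eqref{1} has a global weak solution in the sense of Definition \ref{Def}, and
\begin{equation}\label{bound}
\sup_{t>0}\big\{\|u(\cdot,t)\|_{L^\infty(\R^n)}+\|v(\cdot,t)\|_{W^{1,\infty}(\R^n)}\big\}\le C(n,\alpha,\Lambda).
\end{equation}
\end{theorem}

\begin{remark}
The theorem answers the question for the model of \cite{K} in all dimensions and for data of any size. It answers it for the model of \cite{LMP} on nutrient-poor media, with a threshold that depends only logarithmically on the remaining data. We know of no earlier existence result for \eqref{1} with $n\ge2$ or with $v_0\notin L^1$, and of no earlier time-uniform bound on an unbounded domain.
\end{remark}

\begin{remark}
The case of $\alpha=2$ and large $\chi\|v_0\|_{L^\infty}$ remains open. Our proof also needs $\ell>0$, because it uses growth to control consumption.
\end{remark}

Although the supply is infinite, the colony eventually freezes at every location. We write $B_\rho(y)$ for the ball of radius $\rho$ about $y$, and $B_\rho=B_\rho(0)$.

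\begin{theorem}\label{thm2}
The solution constructed in Theorem \ref{thm1} satisfies
\begin{equation}\label{thm2-1}
\int_0^\infty\|v(\cdot,t)\|_{L^\infty(B_\rho)}\,dt<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\|v(\cdot,t)\|_{L^\infty(B_\rho)}=0
\end{equation}
for every $\rho>0$. There is a nonzero $u_\infty\in L^\infty(\R^n)$ such that $u(\cdot,t)\to u_\infty$ in $L^p_{loc}(\R^n)$ as $t\to\infty$, for all $p\in[1,\infty)$. If $\inf v_0>0$, then $\int_{\R^n}u_\infty=\infty$.
\end{theorem}

Our last result shows that the linear dependence of the diffusivity on $v$ is a borderline case.

\begin{theorem}\label{thm3}
Let $n\ge2$, $\ell>0$, $\beta>1$ and $\frac4{\beta+1}<\gamma<2$. Let $u_0$ be as in \eqref{ini} with compact support, and let $v_0(x)=(1+|x|^2)^{-\gamma/2}$. Then the problem
\begin{equation}\label{beta}
u_t=\nabla\cdot(uv^\beta\nabla u)+\ell uv,\qquad v_t=\Delta v-uv,\qquad (u,v)(\cdot,0)=(u_0,v_0)
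\end{equation}
has a global weak solution, and every such solution satisfies
\[
\limsup_{t\to\infty}\|u(\cdot,t)\|_{L^\infty(\R^n)}=\infty.
\]
\end{theorem}

These data satisfy \eqref{ini}, so for $\beta=1$ they lead to a bounded solution.

To prove Theorem \ref{thm1}, we suppose that $u$ reaches a large value $M$ for the first time, and we derive a contradiction in three steps.

First, we replace \eqref{finite} by a local estimate. On a scale that is a power of $M$, growth dominates transport, and a suitable weighted mass is increasing. Since $u\le M$, the total consumption in a ball is at most a power of $M$, however long the time interval is.

Second, we use that nutrient cannot persist where $u$ is comparable to $M$. We express this as an inequality of Hardy type (Lemma \ref{Hardy}). It cannot be applied at a fixed time, because the cells may cover an isolated pocket of nutrient. We therefore also control how fast cells can enter such a pocket. The inequality reduces the $v$-weighted measure of a superlevel set by a fixed factor when the level rises by a fraction of order $1/\ln M$. Hence $O(\ln M)$ steps remove the polynomial loss of the first step.

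Third, a weighted Sobolev inequality and De Giorgi's iteration show that a slightly higher superlevel set is empty.

Several tools come from earlier work. Spatially localized Lyapunov functionals were used in \cite{CX}. Diffusion and taxis are merged into one gradient, as in \cite{Le2}. The estimate of time translates goes back to Alt and Luckhaus \cite{AL}, and Lemma \ref{heat} is related to Hamilton's gradient estimate \cite{Ha}. Applying Sobolev's inequality to a product $f\sqrt v$, and handling the remainder through higher integrability of $\nabla\ln v$, is the device of \cite[Lemma 6.2]{W4} and \cite[Lemma 2.6]{Le1}. Deducing time integrability of $v$ from a Harnack inequality is familiar from bounded domains \cite{W1,W2}.

Section \ref{S2} introduces the approximate problems and some auxiliary inequalities. Section \ref{S3} carries out the first step, and Section \ref{S4} proves the inequalities on superlevel sets. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, respectively.

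\section{Periodic approximate problems and some auxiliary inequalities}\label{S2}

We work with the following notion of solution.

\begin{definition}\label{Def}
A global weak solution of \eqref{1} is a pair of continuous functions $u\ge0$ and $v>0$ on $\R^n\times[0,\infty)$ which take the initial values $u_0,v_0$ and have the following properties. The functions $u$, $v$ and $\nabla v$ are bounded on $\R^n\times(0,T)$ for each $T>0$, and $\nabla u^2\in L^2_{loc}(\R^n\times[0,\infty))$. The function $v\in C^{2,1}(\R^n\times(0,\infty))$ solves $v_t=\Delta v-uv$. Finally,
\begin{equation}\label{weak}
-\int_0^\infty\!\!\int u\varphi_t-\int u_0\varphi(\cdot,0)=\int_0^\infty\!\!\int\Big\{-\frac12v\nabla u^2\cdot\nabla\varphi+\chi u^\alpha v\nabla v\cdot\nabla\varphi+\ell uv\varphi\Big\}
\end{equation}
for all $\varphi\in C_0^\infty(\R^n\times[0,\infty))$. For \eqref{beta}, we put $\chi=0$ and replace $v\nabla u^2$ by $v^\beta\nabla u^2$.
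\end{definition}

For $j\in\mathbb N$, let $\Pi_j:\R^n\to[-j,j]^n$ be the $4j$-periodic map obtained by repeated reflection in the faces of the cube. It is $1$-Lipschitz and equals the identity on the cube. With a standard mollifier $\zeta_j$ of width $1/j$, put
\[
u_{0j}=\zeta_j*(u_0\circ\Pi_j)+\frac1j,\qquad v_{0j}=\exp\big(\zeta_j*(\ln v_0\circ\Pi_j)\big).
\]
These functions are smooth, periodic and uniformly Lipschitz. They converge locally uniformly to $u_0$ and $v_0$, and
\begin{equation}\label{dataj}
0<u_{0j}\le\Lambda+1,\qquad 0<v_{0j}\le\|v_0\|_{L^\infty},\qquad|\nabla\ln v_{0j}|\le\Lambda.
\end{equation}

We will use the following case of the H\"older theory of Porzio and Vespri \cite{PV}. Let $u\ge0$ be a bounded solution of $u_t=\nabla\cdot(au\nabla u+u\mathbf b)+c$, where $a$, $1/a$, $\mathbf b$ and $c$ are bounded and $a>0$. Then $u$ obeys local H\"older estimates depending only on these bounds. The estimates extend to $t=0$ for Lipschitz initial data.

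\begin{lemma}\label{local}
For each $j$ there are $T_j\in(0,\infty]$ and a smooth, positive, spatially periodic solution $(u_j,v_j)$ of \eqref{1} on $\R^n\times[0,T_j)$ with data $(u_{0j},v_{0j})$. It satisfies $v_j\le\|v_0\|_{L^\infty}$. If $T_j<\infty$, then $u_j$ is unbounded.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite[Lemma 2.1]{W3}. The system is triangular and parabolic for positive $u$ and $v$, so a local solution on the torus exists by \cite{Am}. The maximum principle bounds $v_j$. Suppose that $T_j<\infty$ and that $u_j$ is bounded. Then $1/v_j$ and $\nabla v_j$ are bounded, $u_j$ is H\"older continuous by \cite{PV}, and $D^2v_j$ is bounded by Schauder theory. As $\alpha\ge1$, we have $u_{jt}\ge-Cu_j$ at spatial minima of $u_j$, so $1/u_j$ is bounded. The first equation is then uniformly parabolic, and the estimates of \cite{LSU} allow us to continue the solution beyond $T_j$.
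\end{proof}

Let $\Gamma_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. If $v$ is a bounded positive solution of $v_t=\Delta v-uv$ and $0\le u\le M$, the comparison principle gives
\begin{equation}\label{sand}
e^{-M(t-s)}\,\Gamma_{t-s}*v(s)\le v(t)\le\Gamma_{t-s}*v(s)\qquad\text{for }0\le s<t.
\end{equation}
This yields a Harnack inequality with a waiting time.

\begin{lemma}\label{Har}
Let $v$ be as above on $\R^n\times[0,\infty)$, and let $\rho>0$. Put $\overline m(t)=\sup_{B_\rho}v(t)$ and $\underline m(t)=\inf_{B_\rho}v(t)$. There is $C=C(n,M,\rho)$ such that for $t\ge1$,
\[
\overline m(t)\le C\int_{t+1}^{t+2}\underline m\qquad\text{and}\qquad\int_t^\infty\overline m\le C\int_t^\infty\underline m.
\]
\end{lemma}

\begin{proof}
We have $\Gamma_1(x)\le C\Gamma_\tau(x')$ for $\tau\in[2,3]$ and $|x-x'|\le2\rho$. Using \eqref{sand} from time $t-1$, we get $\overline m(t)\le C\underline m(s)$ for all $s\in[t+1,t+2]$. Both claims follow by integration.
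\end{proof}

We also need to compare values of the nutrient at nearly equal times. The next lemma does this at the price of a small power of an explicit quotient.

\begin{lemma}\label{heat}
Let $0\le U\le1$, and let $0<V\le1$ be a classical solution of $V_t=\Delta V-UV$ on $\R^n\times[0,T]$ with $|\nabla\ln V(\cdot,0)|\le1$. Define
\[
V^*(t)=\Gamma_2*V(t),\qquad\Theta=1+\frac{V^*}V\in\Big[1,\frac2V\Big].
\]
There is $C=C(n)$ such that $|\nabla V|\le C$, and such that for all $h\in(0,\frac13]$, $x\in\R^n$ and $s,t\in[0,T]$ with $|s-t|\le h$,
\begin{equation}\label{heat-1}
\frac{V(x,s)}{V(x,t)}+\frac{V(x,t)}{V(x,s)}\le C\Theta^{2h}(x,t),\qquad\frac{|\nabla V(x,s)|}{V(x,t)}\le Ch^{-1/2}\Theta^{3h}(x,t).
\end{equation}
\end{lemma}

\begin{proof}
Write $V_0=V(\cdot,0)$. Since $|\ln V_0(x)-\ln V_0(y)|\le|x-y|$, \eqref{sand} gives $C^{-1}V_0\le V(s)\le CV_0$ for $s\le3$. Duhamel's formula then gives $|\nabla V(s)|\le CV_0$ for $s\le3$. This proves all claims for $t\le2$.

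Let $t>2$, and put $\tilde V=V(t-2)$ and $\tau=s-t+2\in[2-h,2+h]$. By Duhamel's formula and \eqref{sand},
\[
|\nabla V(s)|\le|\nabla\Gamma_\tau|*\tilde V+\int_0^\tau|\nabla\Gamma_a|*\Gamma_{\tau-a}*\tilde V\,da.
\]
The function $y\mapsto\Gamma_a(y)\Gamma_{\tau-a}(x-y)/\Gamma_\tau(x)$ is a Gaussian probability density with mean $ax/\tau$ and covariance at most $2aI$. Since $|\nabla\Gamma_a(y)|=\frac{|y|}{2a}\Gamma_a(y)$, it follows that
\[
(|\nabla\Gamma_a|*\Gamma_{\tau-a})(x)\le\Big(\frac{|x|}{2\tau}+\sqrt{\frac n{2a}}\Big)\Gamma_\tau(x).
\]
Hence
\begin{equation}\label{heat-2}
|\nabla V(x,s)|\le C\int(1+|x-y|)\,\Gamma_\tau(x-y)\tilde V(y)\,dy.
\end{equation}
In particular, $|\nabla V|\le C$.

Fix $x$. Let $P$ be the probability measure proportional to $\Gamma_2(x-y)\tilde V(y)\,dy$, and let $X(y)=|x-y|^2/16$. By \eqref{sand}, $V(t)\le\Gamma_2*\tilde V\le e^2V(t)$. Therefore
\[
\int e^X\,dP=2^{n/2}\frac{(\Gamma_4*\tilde V)(x)}{(\Gamma_2*\tilde V)(x)}\le C\Theta(x,t).
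\]
Moreover, $C^{-1}e^{-2hX}\le\Gamma_\tau(x-y)/\Gamma_2(x-y)\le Ce^{2hX}$. By \eqref{sand} again,
\[
C^{-1}\int e^{-2hX}\,dP\le\frac{V(x,s)}{V(x,t)}\le C\int e^{2hX}\,dP,
\]
and Jensen's inequality gives the first part of \eqref{heat-1}. Finally, $1+|x-y|\le Ch^{-1/2}e^{hX}$. Thus \eqref{heat-2} gives $|\nabla V(x,s)|\le Ch^{-1/2}V(x,t)\int e^{3hX}dP$, and Jensen's inequality yields the second part.
\end{proof}

The last tool is De Giorgi's classical lemma; see \cite[Chapter II]{LSU}.

\begin{lemma}\label{DG}
Let $a,\nu>0$ and $b>1$. Suppose that $y_i\ge0$ satisfy $y_{i+1}\le ab^iy_i^{1+1/\nu}$ for all $i\ge0$, and that $y_0\le a^{-\nu}b^{-\nu^2}$. Then $y_i\to0$.
\end{lemma}

\section{A priori estimates}\label{S3}

Suppose that $u_j\le M$ and $v_j\le K$ on some time interval. The functions
\begin{equation}\label{scale}
U(x,t)=\frac1Mu_j\Big(\frac x{\sqrt M},\frac tM\Big),\qquad V(x,t)=\frac1Kv_j\Big(\frac x{\sqrt M},\frac tM\Big)
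\end{equation}
solve
\begin{equation}\label{R}
U_t=\nabla\cdot J+\lambda UV,\qquad J=AV(U\nabla U-\kappa U^\alpha\nabla V),\qquad V_t=\Delta V-UV,
\end{equation}
where
\begin{equation}\label{par}
A=MK,\qquad\kappa=\chi KM^{\alpha-2},\qquad\lambda=\frac{\ell K}M.
\end{equation}
In this section and the next, $(U,V)$ is any smooth, spatially periodic solution of \eqref{R} on $\R^n\times[0,T]$ such that, for some number $N\ge N_0$,
\begin{equation}\label{H}
\begin{cases}
0<U\le1,\quad 0<V\le1,\quad U(\cdot,0)\le\frac12,\quad|\nabla\ln V(\cdot,0)|\le1,\\[1mm]
1\le A\le N,\quad\lambda\ge N^{-1},\quad\kappa\ge0,\quad\varepsilon:=\lambda+\kappa\le\frac1{16}.
\end{cases}
\end{equation}
Here $N_0=N_0(n)\ge e^{12}$ will be enlarged finitely many times. All constants $C$ in these two sections depend only on $n$. In particular, they do not depend on $T$, $N$ or the period. We put
\[
R=N^3,\qquad h=\frac1{\ln N},\qquad\ul{\phi}=\sup_{y\in\R^n}\int_0^T\!\!\int_{B_R(y)}|\phi|.
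\]
By covering, the integral of $|\phi|$ over $B_{2R}(y)\times(0,T)$ is at most $C\ul\phi$.

The following monotonicity property takes the place of \eqref{finite}.

\begin{lemma}\label{mass}
For $y\in\R^n$ and $\psi(x)=e^{-|x-y|/R}$, we have
\begin{equation}\label{mass-1}
\frac d{dt}\int\psi\Big(U-\frac{U^2}{2R}\Big)\ge\frac A{2R}\int\psi UV|\nabla U|^2+\frac\lambda2\int\psi UV.
\end{equation}
Moreover,
\begin{equation}\label{mass-2}
\ul{UV}+\ul J\le CN^{3n+3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla\psi|\le\psi/R$ and $\frac34\le1-U/R\le1$, the left side of \eqref{mass-1} is at least
\[
\frac1R\int\psi\,(J\cdot\nabla U-|J|)+\frac{3\lambda}4\int\psi UV.
\]
By Lemma \ref{heat}, $|\kappa U^{\alpha-1}\nabla V|\le C$. Hence
\[
|J|\le AUV(|\nabla U|+C),\qquad J\cdot\nabla U-|J|\ge AUV\Big(\frac12|\nabla U|^2-C\Big).
\]
As $A/R\le\lambda/N$, we obtain \eqref{mass-1} if $N_0$ is large. The functional in \eqref{mass-1} takes values in $[0,CR^n]$. Integrating in time gives
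\[
\ul{UV}\le CR^n/\lambda\le CN^{3n+1},\qquad A\ul{UV|\nabla U|^2}\le CR^{n+1}=CN^{3n+3}.
\]
Together with $|J|\le AUV(|\nabla U|^2+C)$, this proves \eqref{mass-2}.
\end{proof}

Next we show that the quotient $\Theta$ of Lemma \ref{heat} is integrable against the consumption.

\begin{lemma}\label{Theta}
We have $2\ul{UV\Theta}\le N^{3n+4}$.
\end{lemma}

\begin{proof}
Since $V\Theta=V+V^*$, it suffices to show that $\ul{UV^*}\le CN^{3n+3}$ and to enlarge $N_0$. Times $t>T-3$ contribute at most $CR^n$, so let $t\le T-3$. Fix an even function $0\le\phi\in C_0^\infty(B_1)$ with $\int\phi=1$, and put
\[
m=\phi*U,\qquad b(x,t)=\sup_{B_1(x)}V^*(t)\le1.
\]
We have $\Gamma_2(x')\le C\Gamma_3(x'')$ for $|x'-x''|\le2$. By \eqref{sand}, it follows that $b(x,t)\le CV(x',t+3)$ for all $x'\in B_1(x)$. Hence
\[
m(t+3)\,b(t)\le C\phi*(UV)(t+3).
\]
By \eqref{R},
\[
|m(t+3)-m(t)|\le\int_t^{t+3}\big(|\nabla\phi|*|J|+\phi*(UV)\big).
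\]
Consequently,
\begin{align*}
\int_{B_R(y)}(UV^*)(t)&\le\int_{B_{R+1}(y)}m(t)b(t)\\
&\le C\int_{B_{2R}(y)}(UV)(t+3)+C\int_t^{t+3}\!\!\int_{B_{2R}(y)}(|J|+UV).
\end{align*}
We integrate over $t\in(0,T-3)$ and apply \eqref{mass-2}.
\end{proof}

\section{Weighted inequalities on superlevel sets}\label{S4}

To treat diffusion and taxis together, we define
\[
g(r)=\int_1^rs^{1-\alpha}\,ds,\qquad z=g(U)-\kappa V,\qquad\text{so that}\qquad J=AVU^\alpha\nabla z.
\]
Since $1\le\alpha\le2$, we have $\ln r\le g(r)\le r-1$. On $[-\frac12,\frac12]$, the inverse $G=g^{-1}$ therefore satisfies
\begin{equation}\label{G}
\tfrac12\le G\le2,\qquad\tfrac12\le G'=G^{\alpha-1}\le2,\qquad0\le G''=(\alpha-1)G^{2\alpha-3}\le2.
\end{equation}
For a level $k\in[-\frac12,0]$, put
\[
f=(z-k)_+,\qquad F=\tfrac12f^2,\qquad\one=\one_{\{z>k\}},\qquad W=V\Theta^{6h}\one,
\]
and
\[
Y_k=\ul{V\one},\qquad Z_k=\ul W.
\]
Then $0\le f\le\frac12$ and $f(\cdot,0)=0$, and $U>\frac12$ on $\{z>k\}$. By Lemma \ref{heat},
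\begin{equation}\label{Fisher}
\frac{|\nabla V|^2}V\one\le Ch^{-1}W.
\end{equation}
By Lemma \ref{Theta}, $\ul{V\Theta\one}\le N^{3n+4}$. Since $N^h=e$, H\"older's inequality gives
\begin{equation}\label{YZ}
Y_k\le N^{3n+4},\qquad Z_k\le Y_k^{1-6h}\,\ul{V\Theta\one}^{6h}\le CY_k^{1-6h}.
\end{equation}
Below, $\xi$ denotes a cut-off function supported in $B_{2R}(y)$, with $0\le\xi\le1$, $\xi=1$ on $B_R(y)$ and $|\nabla\xi|\le2/R$.

We start with an energy estimate. Define
\[
\eta=\int_0^fsG'(k+s+\kappa V)\,ds,\qquad D=\sqrt{AV}\,|\nabla f|+\kappa\frac{|\nabla V|}{\sqrt V}\one.
\]
Regarded as a function of $F$ and $V$, the quantity $\eta$ satisfies
\begin{equation}\label{eta}
\tfrac12\le\partial_F\eta\le2,\qquad|\partial_V\eta|\le2\kappa F,\qquad\tfrac12F\le\eta\le2F.
\end{equation}

\begin{lemma}\label{energy}
We can write $\eta_t=\nabla\cdot\Phi+S$, where $|\Phi|\le\sqrt{AV}\,D$ and
\begin{equation}\label{energy-1}
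\sup_{y,t}\int_{B_R(y)}f^2(t)+\ul{D^2}+\ul S\le C\varepsilon h^{-1}Z_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $q=\int_0^fG'(k+s+\kappa V)\,ds$. By \eqref{G},
\[
0\le q\le\one,\qquad|\nabla q|\le2|\nabla f|+|\nabla V|\one.
\]
On $\{z>k\}$ we have $U=G(k+f+\kappa V)$. Differentiating $\eta$ and integrating by parts in $s$, we obtain $\eta_t=fU_t-\kappa qV_t$. By \eqref{R},
\begin{equation}\label{energy-2}
\eta_t=\nabla\cdot\Phi-AVU^\alpha|\nabla f|^2+\Sigma,
\end{equation}
where
\[
\Phi=fJ-\kappa q\nabla V,\qquad\Sigma=(\lambda f+\kappa q)UV+\kappa\nabla q\cdot\nabla V.
\]
Since $A\ge1$,
\[
|\Phi|\le AV|\nabla f|+\kappa|\nabla V|\one\le\sqrt{AV}\,D.
\]
Young's inequality, \eqref{Fisher} and $A/R^2\le\lambda$ give
\[
|\Sigma|\le\frac1{16}AV|\nabla f|^2+C\varepsilon h^{-1}W,\qquad|\Phi|\,|\nabla\xi^2|\le\frac1{16}AV|\nabla f|^2\xi^2+C\varepsilon h^{-1}W.
\]
Multiply \eqref{energy-2} by $\xi^2$ and integrate. Since $U^\alpha\ge\frac14$ on $\{z>k\}$ and $\eta(\cdot,0)=0$,
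\[
\int\xi^2\eta(t)+\frac18\int_0^t\!\!\int\xi^2AV|\nabla f|^2\le C\varepsilon h^{-1}Z_k.
\]
With $S=\Sigma-AVU^\alpha|\nabla f|^2$, the estimate \eqref{energy-1} now follows from \eqref{Fisher} and \eqref{eta}.
\end{proof}

We extend $f,F,\one,W,\eta,D,\Phi$ and $S$ by zero to $t<0$, and write $\delta_\tau F(t)=F(t)-F(t-\tau)$. The next lemma controls these differences. Its constant does not depend on the diffusion coefficient $A$, which may be large.

\begin{lemma}\label{shift}
For $0<\tau\le h$, we have $\ul{V\delta_\tau F}\le C\sqrt\varepsilon\,Z_k$.
\end{lemma}

\begin{proof}
Let $\omega=\min\{1,N^2V\}$. We first note two consequences of \eqref{heat-1}, $\Theta\le2/V$ and $N^h=e$. For $s,\sigma\in[t-h,t]\cap[0,T]$,
\begin{equation}\label{shift-1}
\omega^2(t)\frac{V(\sigma)}{V(s)}\le C\omega^2(t)V^{-4h}(t)\le C.
\end{equation}
Also, $\nabla\omega$ vanishes a.e.\ outside $\{V<N^{-2}\}$. On this set,
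\begin{equation}\label{shift-2}
\sqrt{AV(\sigma)}\,|\nabla\omega(t)|\le C\sqrt{N/h}\;V^{\frac12-4h}(t)\,\omega(t)\le C(Nh)^{-1/2}\omega(t)\le C\omega(t).
\end{equation}

To estimate $\delta_\tau\eta$, we change the argument $V$ at the smaller of the two values of $F$, and then change $F$. By \eqref{eta},
\begin{align*}
\delta_\tau\eta\;\delta_\tau F&\ge\tfrac12|\delta_\tau F|^2-2\kappa\min\{F(t),F(t-\tau)\}\,|\delta_\tau V|\,|\delta_\tau F|\\
&\ge\tfrac12|\delta_\tau F|^2-\kappa\big(W(t)+W(t-\tau)\big).
\end{align*}
The error term is absent if $t\le\tau$. On the other hand, Lemma \ref{energy} gives
\[
\delta_\tau\eta(t)=\int_{t-\tau}^t(\nabla\cdot\Phi+S)(\sigma)\,d\sigma.
\]
We test this identity with $\varphi=\xi^2\omega(t)\,\delta_\tau F(t)$, which satisfies $|\varphi|\le1$. By \eqref{shift-1}, \eqref{shift-2} and $\sqrt A\le R$,
\[
|\Phi(\sigma)|\,|\nabla\varphi|\le CD(\sigma)\big(D(t)+D(t-\tau)+\xi\omega(t)|\delta_\tau F(t)|\big).
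\]
Since $\tau\le1$ and $\omega\le1$, Young's inequality gives
\begin{align*}
\frac14\int\xi^2\omega|\delta_\tau F|^2(t)\le{}&\kappa\int_{B_{2R}(y)}\big(W(t)+W(t-\tau)\big)\\
&+C\int_{t-\tau}^t\int_{B_{2R}(y)}\big(|S(\sigma)|+D^2(\sigma)+D^2(t)+D^2(t-\tau)\big)\,d\sigma.
\end{align*}
We integrate in $t$ and use \eqref{energy-1} and $\tau\le h$. This yields $\ul{\omega|\delta_\tau F|^2}\le C\varepsilon Z_k$.

Finally, $V^2/\omega\le V$, and $V(t)\le C(W(t)+W(t-\tau))$ wherever $\delta_\tau F(t)\ne0$, by \eqref{heat-1}. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We can now prove the inequality of Hardy type. It uses the absorption term in the equation for $V$.

\begin{lemma}\label{Hardy}
We have $\ul{Vf^2}\le C\sqrt\varepsilon\,h^{-1}Z_k$.
\end{lemma}

\begin{proof}
Let $\overline F(t)=\frac1h\int_{t-h}^tF$. Then $\overline F(0)=0$ and $\overline F_t=h^{-1}\delta_hF$. Testing the equation for $V$ with $\xi^2\overline F$ and dropping the nonpositive term at $t=T$, we get
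\begin{equation}\label{Hardy-1}
\int_0^T\!\!\int\xi^2UV\overline F\le\frac1h\int_0^T\!\!\int\xi^2V|\delta_hF|+\int_0^T\!\!\int|\nabla V|\,|\nabla(\xi^2\overline F)|.
\end{equation}
By Lemma \ref{shift}, the first term on the right is at most $C\sqrt\varepsilon h^{-1}Z_k$. For the second term, \eqref{heat-1} gives $|\nabla V(t)|\le Ch^{-1/2}(V\Theta^{3h})(\sigma)$ for $\sigma\in[t-h,t]\cap[0,T]$. Hence
\[
|\nabla V|\,|\nabla(\xi^2\overline F)|(t)\le Ch^{-3/2}\int_{t-h}^t\Big(\sqrt W\,D+\frac WR\Big)(\sigma)\,d\sigma.
\]
By \eqref{energy-1} and $1/R\le\sqrt\varepsilon$, the second term in \eqref{Hardy-1} is also at most $C\sqrt\varepsilon h^{-1}Z_k$.

Since $U>\frac12$ where $F>0$,
\[
VF\le2UVF\le2UV\overline F+\frac2h\int_0^hV|\delta_\tau F|\,d\tau.
\]
The claim follows from \eqref{Hardy-1} and Lemma \ref{shift}.
\end{proof}

Sobolev's inequality gives a second estimate, which has no small factor but is superlinear.

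\begin{lemma}\label{Sob}
With $\nu=n+2$, we have $\ul{Vf^{2+4/\nu}}\le C(h^{-1}Z_k)^{1+2/\nu}$.
\end{lemma}

\begin{proof}
By H\"older's inequality and the embedding $H^1(\R^n)\hookrightarrow L^{2\nu/n}(\R^n)$,
\[
\int_{B_R(y)}Vf^{2+4/\nu}\le C\big\|\xi f\sqrt V\big\|_{H^1(\R^n)}^2\Big(\int_{B_R(y)}f^2\Big)^{2/\nu}.
\]
By \eqref{Fisher}, $\|\xi f\sqrt V\|_{H^1}^2\le C\int_{B_{2R}(y)}(D^2+h^{-1}W)$. We integrate in time and use \eqref{energy-1}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} bounds and proof of Theorem \ref{thm1}}\label{S5}

The two inequalities just proved keep $U$ away from $1$.

\begin{lemma}\label{main}
There are $N_0=N_0(n)$ and $\varepsilon_0=\varepsilon_0(n)\in(0,\frac1{16}]$ such that, if \eqref{H} holds with $N\ge N_0$ and
\begin{equation}\label{small}
\lambda+\kappa\le\varepsilon_0(\ln N)^{-6},
\end{equation}
then $U\le e^{-1/16}$ on $\R^n\times[0,T]$.
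\end{lemma}

\begin{proof}
We first show that $Y_{-1/4}\le1/N$. Let $i_0=\lceil(3n+5)\ln N\rceil$ and $d=1/(4i_0)$, so that $1/d\le C/h$. Suppose that $k\in[-\frac12,-\frac14]$ and $Y_k\ge1/N$. Then \eqref{YZ} gives $Z_k\le CY_k$. By Lemma \ref{Hardy} and \eqref{small},
\[
Y_{k+d}\le d^{-2}\ul{V(z-k)_+^2}\le C\sqrt\varepsilon\,h^{-3}Y_k\le C\sqrt{\varepsilon_0}\,Y_k.
\]
Fix $\varepsilon_0$ so that $C\sqrt{\varepsilon_0}\le1/e$ here. Recall that $Y_k$ is nonincreasing in $k$. If $Y_{-1/4}>1/N$, we could apply the estimate $i_0$ times, starting from $k=-\frac12$. This would give $Y_{-1/4}\le e^{-i_0}N^{3n+4}\le1/N$, a contradiction.

Next let $k_i=-\frac18-2^{-i-3}$ and $y_i=Y_{k_i}$, so that $y_i\le y_0\le1/N$. For large $N_0$ we have $(1-6h)(1+\frac2\nu)\ge1+\frac1\nu$. Since $k_{i+1}-k_i=2^{-i-4}$ and $2+\frac4\nu\le4$, Lemma \ref{Sob} and \eqref{YZ} give
\[
y_{i+1}\le C(\ln N)^2\,16^i\,y_i^{1+1/\nu}.
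\]
For large $N_0$ we also have $1/N\le(C(\ln N)^2)^{-\nu}16^{-\nu^2}$. Lemma \ref{DG} then shows that $Y_{-1/8}=0$. As $V>0$, this means that $z\le-\frac18$ everywhere. Therefore
\[
\ln U\le g(U)=z+\kappa V\le-\tfrac18+\tfrac1{16}.\qedhere
\]
\end{proof}

We now return to the original variables.

\begin{lemma}\label{Linf}
There is $c_*(n)>0$ such that the following holds under the assumptions of Theorem \ref{thm1}. For every $j$ we have $T_j=\infty$, and there is $M=M(n,\alpha,\Lambda)$ such that $u_j\le M$ and $|\nabla v_j|\le C(n)\Lambda\sqrt M$. Moreover, there are $\mu,\vartheta,c>0$, independent of $j$ and with $\vartheta M\le\frac12$, such that
\begin{equation}\label{Lyap}
\int\psi_y(u_j-\vartheta u_j^2)\Big|_{s}^{t}\ge c\int_s^t\!\!\int\psi_y\big(u_jv_j+v_j|\nabla u_j^2|^2\big),\qquad\psi_y(x)=e^{-\mu|x-y|},
\end{equation}
for all $y\in\R^n$ and $0\le s<t$.
\end{lemma}

\begin{proof}
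We will choose $K\in[\|v_0\|_{L^\infty},\Lambda]$, $M\ge\max\{2\Lambda+2,\Lambda^2\}$ and $N\ge N_0$ so that the numbers in \eqref{par} satisfy $1\le A\le N$, $\lambda\ge1/N$ and \eqref{small}.

In case (i), take $K=\Lambda$ and $N=M\Lambda$. Then $A=N$, $\lambda\ge1/M\ge1/N$, and
\[
\lambda+\kappa\le\Lambda^2(M^{-1}+M^{\alpha-2}).
\]
Hence any sufficiently large $M$ will do.

In case (ii), we may assume that $\chi>0$, since otherwise $\alpha$ plays no role. Fix $b=b(n)\ge9$ so large that $e^{2b}\ge N_0$ and
\[
c_*:=\frac{\varepsilon_0}{2(2b)^6}\ge e^{8-b}.
\]
Then $c_*\ge\Lambda^{8-b}$. Take
\[
M=\Lambda^b,\qquad N=\Lambda^{2b},\qquad K=\min\Big\{\Lambda,\frac{c_*}{\chi(\ln\Lambda)^6}\Big\}.
\]
We have $K\ge\|v_0\|_{L^\infty}$ by assumption, and $\Lambda^{1-b}\le K\le\Lambda$. Thus $1\le A\le N$ and
\[
N^{-1}\le\lambda\le\Lambda^{2-b}\le c_*(\ln\Lambda)^{-6}.
\]
Also $\kappa=\chi K\le c_*(\ln\Lambda)^{-6}$. Since $2c_*(\ln\Lambda)^{-6}=\varepsilon_0(\ln N)^{-6}$, this gives \eqref{small}.

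In either case, suppose that $\max u_j(\cdot,t)$ reaches $M$ at a first time $t_*<T_j$. By \eqref{dataj}, the functions \eqref{scale} satisfy \eqref{H} with $T=Mt_*$, and $U$ takes the value $1$. This contradicts Lemma \ref{main}. Hence $u_j<M$, and $T_j=\infty$ by Lemma \ref{local}. Now \eqref{H} holds for every $T$. Lemma \ref{heat} gives the gradient bound. Rescaling \eqref{mass-1} and using $|\nabla u_j^2|^2\le4Mu_j|\nabla u_j|^2$ gives \eqref{Lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{dataj} and \eqref{sand}, the functions $v_j$ have a positive lower bound, independent of $j$, on each compact subset of $\R^n\times[0,\infty)$. By Lemma \ref{Linf} and \cite{PV}, the sequences $(u_j)$ and $(v_j)$ are locally bounded in a H\"older norm, up to $t=0$. Schauder theory then bounds $(v_j)$ in $C^{2+\theta,1+\theta/2}$ on each compact subset of $\R^n\times(0,\infty)$, for some $\theta>0$ depending on the subset. By \eqref{Lyap}, $(\nabla u_j^2)$ is bounded in $L^2_{loc}(\R^n\times[0,\infty))$.

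Along a subsequence, therefore, $(u_j,v_j)\to(u,v)$ locally uniformly, $v_j\to v$ in $C^{2,1}_{loc}$ for $t>0$, and $\nabla u_j^2\rightharpoonup\nabla u^2$ in $L^2_{loc}$. These convergences allow us to pass to the limit in \eqref{weak} and in the second equation. The bounds of Lemmas \ref{local} and \ref{Linf} give \eqref{bound}.
\end{proof}

\section{Convergence to a final state}\label{S6}

Let $(u,v)$ be the solution just constructed. Constants may now depend on the data and on $\rho$. By dominated convergence and weak lower semicontinuity, \eqref{Lyap} also holds for $(u,v)$. We put
\[
\mathcal F_y(t)=\int\psi_y(u-\vartheta u^2)(t).
\]
This function of $t$ is positive, nondecreasing and bounded. It first shows that the colony persists and exhausts the nutrient.

\begin{lemma}\label{vint}
For all $\rho>0$, \eqref{thm2-1} holds and $\int_0^\infty\int_{B_\rho}v|\nabla u^2|^2<\infty$.
\end{lemma}

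\begin{proof}
By \eqref{Lyap}, both $uv$ and $v|\nabla u^2|^2$ are integrable on $B_\rho\times(0,\infty)$. Moreover, $\int\psi_0u(t)\ge\mathcal F_0(0)>0$. Since $u\le M$, there are $\rho_0,c_0>0$ such that $\int_{B_{\rho_0}}u(t)\ge c_0$ for all $t$. For $\rho\ge\rho_0$, it follows that
\[
c_0\int_0^\infty\underline m\le\int_0^\infty\!\!\int_{B_\rho}uv<\infty.
\]
Lemma \ref{Har} now gives \eqref{thm2-1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\rho>0$. For $t\ge1$, put
\[
\tau(t)=\int_t^\infty\underline m>0,\qquad d(t)=\int_t^\infty\!\!\int_{B_\rho}v|\nabla u^2|^2.
\]
Both tend to zero as $t\to\infty$. By \eqref{weak}, \eqref{bound} and Lemma \ref{Har}, we have for all $s,s'\ge t$
\begin{align*}
\|u(s)-u(s')\|_{H^{-1}(B_\rho)}&\le C\int_t^\infty\Big(\sqrt{\overline m}\,\big\|\sqrt v\,\nabla u^2\big\|_{L^2(B_\rho)}+\overline m\Big)\\
&\le C\big(\sqrt{\tau(t)d(t)}+\tau(t)\big).
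\end{align*}
As $\rho$ is arbitrary, $u(t)$ converges weakly-$*$ in $L^\infty(\R^n)$ to some $u_\infty$. The estimate remains true with $u_\infty$ in place of $u(s')$. Also $\int\psi_0u_\infty\ge\mathcal F_0(0)>0$, so $u_\infty\not\equiv0$.

We next improve the convergence. Since $\int_t^\infty\underline m\,\|\nabla u^2\|^2_{L^2(B_\rho)}\le d(t)$, there is $s=s(t)\ge t$ with
\[
\|\nabla u^2(s)\|_{L^2(B_\rho)}^2\le d(t)/\tau(t).
\]
For $0\le\xi\in C_0^\infty(B_\rho)$, we obtain
\[
\Big|\int\xi\,(u(s)-u_\infty)\,u^2(s)\Big|\le C\big(\sqrt{\tau d}+\tau\big)\big(1+\sqrt{d/\tau}\big)=C\big(\sqrt\tau+\sqrt d\big)^2\to0.
\]
By weak-$*$ convergence, $\int\xi(u(s)-u_\infty)u_\infty^2\to0$ as well. The inequality $|a-b|^3\le(a-b)(a^2-b^2)$ for $a,b\ge0$ gives $\int\xi|u(s(t))-u_\infty|^3\to0$. A diagonal argument yields times $t_i\to\infty$ with $u(t_i)\to u_\infty$ in $L^3_{loc}(\R^n)$.

Since $\mathcal F_0$ is monotone, it follows that $\mathcal F_0(t)\to\int\psi_0(u_\infty-\vartheta u_\infty^2)$ as $t\to\infty$. Hence $\int\psi_0u^2(t)\to\int\psi_0u_\infty^2$. Together with weak-$*$ convergence, this gives $u(t)\to u_\infty$ in $L^2(\psi_0\,dx)$. By boundedness, the convergence holds in $L^p_{loc}$ for every finite $p$.

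Finally, \eqref{Lyap} gives $\int\psi_yu_\infty\ge c\int_0^\infty\int\psi_yuv$. Integrating over $y$, we obtain
\[
\int u_\infty\ge c\int_0^\infty\!\!\int uv.
\]
By Duhamel's formula, $\int_{B_\rho}v(t)\ge|B_\rho|\inf v_0-\int_0^t\int uv$. Letting $t\to\infty$ and then $\rho\to\infty$ shows that $\int_0^\infty\int uv=\infty$ if $\inf v_0>0$.
\end{proof}

\section{Unbounded solutions under a stronger degeneracy}\label{S7}

Throughout this section, we adopt the assumptions of Theorem \ref{thm3}. Existence follows by the approximation of Section \ref{S2}. Indeed, the maximum principle gives $u_j\le(\|u_0\|_{L^\infty}+1)e^{\ell t}$. Testing with $u_j$ times the square of a cut-off function bounds $\nabla u_j^2$ in $L^2_{loc}$. The limit procedure of Section \ref{S5} then applies on each finite time interval.

The point is that a bounded colony could only travel a finite distance.

\begin{lemma}\label{trap}
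If a global weak solution of \eqref{beta} satisfies $u\le M$ for some $M$, then there is $\rho>0$ such that $u(\cdot,t)$ is supported in $B_\rho$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Since $\gamma<n$, we have $v(t)\le\Gamma_t*v_0\le C(1+t)^{-\gamma/2}$. Duhamel's formula on intervals of length at most one gives the same bound for $|\nabla v|$. Put
\[
a=v^\beta,\qquad\sigma(t)=(1+t)^{\gamma(\beta-1)/4},\qquad\theta=\frac{\gamma(\beta+1)}4>1.
\]
Then there is $C_1>0$ such that
\begin{equation}\label{trap-1}
2a\sigma+nMa+M|\nabla a|+\frac{2\ell Mv}\sigma<C_1(1+t)^{-\theta}.
\end{equation}
Let $r(t)=2+C_1\int_t^\infty(1+s)^{-\theta}ds$ and $H(s)=\ln(1+e^s)$. From $H'=1-e^{-H}$ we get
\[
H(s)>s_+,\qquad0<H'<1,\qquad HH''\le H',\qquad\min\{H,1\}\le2H'.
\]
Fix $T>0$, $\epsilon\in(0,M/\sigma(T))$ and a point $y$ with $\operatorname{dist}(y,\operatorname{supp}u_0)\ge r(0)+M$. Define
\[
\overline u(x,t)=\epsilon\,\sigma(t)\,H\Big(\frac{\sqrt{1+|x-y|^2}-r(t)}\epsilon\Big).
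\]
Then $\overline u>u$ at $t=0$, and also for large $|x|$, uniformly in $t\in[0,T]$.

Suppose that $u$ touches $\overline u$ at a first time $t\in(0,T]$, at a point $x$. Since $u(x,t)>0$, the first equation in \eqref{beta} is uniformly parabolic near $(x,t)$. Interior regularity \cite{LSU} shows that $u$ is of class $C^{2,1}$ there. At $(x,t)$, we therefore have
\[
u_t\ge\overline u_t,\qquad\nabla u=\nabla\overline u,\qquad\Delta u\le\Delta\overline u,\qquad\overline u\le M\min\{H,1\}\le2MH'.
\]
Moreover, at this point
\[
\overline u_t\ge\sigma H'|r'|,\qquad|\nabla\overline u|\le\sigma H',\qquad\overline u\,\Delta\overline u\le\sigma^2H'+nM\sigma H'.
\]
Consequently,
\begin{align*}
\sigma H'|r'|&\le u_t=au\Delta u+a|\nabla u|^2+u\nabla a\cdot\nabla u+\ell uv\\
&\le\sigma H'\Big(2a\sigma+nMa+M|\nabla a|+\frac{2\ell Mv}\sigma\Big),
\end{align*}
which contradicts \eqref{trap-1}. Thus $u(y,t)\le\overline u(y,t)\le\epsilon\sigma(T)$ for $t\le T$. Letting $\epsilon\to0$ gives $u(y,t)=0$. Since $T$ is arbitrary and $r(0)$ does not depend on it, the lemma follows.
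\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
A global weak solution is bounded on finite time intervals, so it suffices to rule out that $u\le M$ for all times. Assume this bound, and take $\rho$ from Lemma \ref{trap}. The weak formulation gives
\[
\int u(t)=\int u_0+\ell\int_0^t\!\!\int uv.
\]
Hence $\int_{B_\rho}u(t)\ge\int u_0>0$, and $Q:=\int_0^\infty\int uv\le M|B_\rho|/\ell$. It follows that $\int_0^\infty\underline m<\infty$. By Lemma \ref{Har}, $\int_0^\infty\int_{B_\rho}v<\infty$.

We now integrate Duhamel's formula
\[
\Gamma_t*v_0=v(t)+\int_0^t\Gamma_{t-s}*(uv)(s)\,ds
\]
over $B_\rho\times(0,T)$. For $T\ge2$, since $n\ge2$,
\[
\int_0^T\!\!\int_{B_\rho}\Gamma_t*v_0\le C+CQ\int_0^T\min\{1,t^{-n/2}\}\,dt\le C\ln T.
\]
On the other hand, $\Gamma_t*v_0\ge ct^{-\gamma/2}$ on $B_\rho$ for $t\ge1$, with some $c>0$. As $\gamma<2$, the left side grows at least like $T^{1-\gamma/2}$. This is a contradiction for large $T$.
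\end{proof}

\end{document}
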